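\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,textheight=21cm]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Poset}{Poset}
\DeclareMathOperator{\Chain}{Chain}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\conn}{conn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Test graphs that beat the Lov\'asz bound\\ on chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
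\maketitle

\begin{abstract}
A graph $T$ is a homotopy test graph if $\chi(G)\ge\conn\Hom(T,G)+\chi(T)+1$ whenever $T$ maps to $G$. For complete graphs, odd cycles, and the spherical and twisted toroidal graphs of Dochtermann and Schultz, this bound never exceeds the Lov\'asz bound $\ind\Hom(K_2,G)+2$. We show that other test graphs can do arbitrarily better. We construct a single $5$-chromatic homotopy test graph whose bound is exact on a sequence of graphs of unbounded chromatic number, all of which have Lov\'asz bound~$3$. Its bound can be arbitrarily large even when the equivariant homotopy type of $\Hom(K_2,G)$ is prescribed, for instance as a circle.

There is a similar test graph for every odd prime, and we deduce that no finite family of connected test graphs dominates all others. We also show that the connectivity of a $\Hom$ complex can certify large chromatic number in graphs of large odd girth whose box complex is a circle. Our test graphs have cyclic symmetry of odd order and no further endomorphisms.
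\end{abstract}

\section{Introduction}

\subsection{Some background}

The topological approach to graph coloring begins with Lov\'asz's solution \cite{Lov} of Kneser's problem. In its modern form his criterion reads
\[
\chi(G)\ \ge\ \lambda(G):=\ind\Hom(K_2,G)+2,
\]
where $\ind Y$ is the least $n$ for which the free $\Z_2$-space $Y$ has an equivariant map to $\Sp^n$. We call $\lambda(G)$ the \emph{Lov\'asz bound} and $\Hom(K_2,G)$ the \emph{box complex}. Matou\v sek and Ziegler \cite{MZ} showed that $\lambda$ dominates the bounds of Lov\'asz, B\'ar\'any, Sarkaria and Dol'nikov--K\v r\'{\i}\v z.

The complexes $\Hom(T,G)$ were introduced in the hope that other graphs $T$ would yield new obstructions. If $\Hom(T,G)$ is nonempty, put
\[
b_T(G):=\conn\Hom(T,G)+\chi(T)+1 .
\]
Following Kozlov \cite{Koz}, we call $T$ a \emph{homotopy test graph} if $\chi(G)\ge b_T(G)$ for all such $G$. Babson and Kozlov proved this property for complete graphs \cite{BKcom} and odd cycles \cite{BKpro}, and Hoory and Linial \cite{HL} found a graph that lacks it. Further test graphs are due to Schultz \cite{Sch,SchK}, Dochtermann and Schultz \cite{DS}, and Matsushita \cite{Mat1}.

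These results did not move far beyond $K_2$. Schultz \cite{Sch} proved $b_T\le\lambda$ for odd cycles, and in \cite[Section 3.3]{DS} the same inequality is recorded for the spherical and twisted toroidal graphs. There is also a general obstacle. If an involution of $T$ flips an edge, then restriction to that edge is a $\Z_2$-map $\Hom(T,G)\to\Hom(K_2,G)$, and the Borsuk--Ulam theorem gives
\begin{equation}\label{eq:barrier}
b_T(G)\le\lambda(G)+\chi(T)-2 .
\end{equation}
This remains true if $T$ only retracts onto a graph $T'$ with such an involution, since $\Hom(T',G)$ is then a retract of $\Hom(T,G)$. We know of no test graph in the literature that escapes \eqref{eq:barrier}.

\begin{question}\label{q:main}
Is there a homotopy test graph $T$ for which $b_T(G)-\lambda(G)$ is unbounded?
\end{question}

Groups of odd order are a natural source of examples. The cyclic group $\Z_p$ acts freely on the $(q-p)$-dimensional complex $\Hom(K_p,K_q)$, so the $\Z_p$-index of $\Hom(K_p,G)$ is at most $\chi(G)-p$. Equivariant bounds of this kind were used by Daneshpajouh \cite{Dan} and by Martinez-Figueroa \cite{MF}, whose generalized Borsuk graphs are close relatives of the graphs below. They do not answer Question~\ref{q:main}, because connectivity does not distinguish between the symmetries of $K_p$. As soon as $\Hom(K_p,G)$ is highly connected, a transposition forces $\lambda(G)$ to be large.

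\subsection{New results}

We answer Question~\ref{q:main} affirmatively. In our examples the new bound is exact, while the Lov\'asz bound gives only the clique number.

\begin{thm}\label{thm:main}
For every odd prime $p$ there is a homotopy test graph $T_p$ with $\chi(T_p)=p+2$, and there are finite graphs $G_{p,n}$ for $n\ge1$, such that
\[
b_{T_p}(G_{p,n})=\chi(G_{p,n})=n+p+2
\qquad\text{and}\qquad
\lambda(G_{p,n})=p .
\]
\end{thm}

For $p=3$ the gap cannot be closed by any finer homotopy invariant of the box complex.

\begin{thm}\label{thm:indep}
Let $Y$ be a finite connected simplicial complex with a free $\Z_2$-action, and let $k\ge0$. There is a finite loopless graph $G$ such that $\Hom(K_2,G)\simeq_{\Z_2}Y$ and $\Hom(T_3,G)$ is $k$-connected.
\end{thm}

Taking $Y=\Sp^1$, we get graphs with $b_{T_3}(G)\ge k+6$ whose box complex is equivariantly equivalent to that of a pentagon.

Each large prime also escapes all small graphs. For a graph $S$ with fewer than $p$ vertices, neither the connectivity of $\Hom(S,\cdot)$ nor an obstruction to $\Aut(S)$-maps detects the growth of $\chi(G_{p,n})$.

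\begin{thm}\label{thm:finite}
For every odd prime $p$ there is a number $Q$ such that the following hold for all $n\ge1$ and all connected loopless graphs $S$ with $2\le|V(S)|<p$.
\begin{enumerate}
\item The complex $\Hom(S,G_{p,n})$ is not simply connected.
\item There is a continuous $\Aut(S)$-map $|\Hom(S,G_{p,n})|\to|\Hom(S,K_Q)|$.
\end{enumerate}
In particular, for any finite family of connected test graphs, some $T_p$ beats all of them simultaneously by an unbounded amount.
\end{thm}

Cliques are not needed if one accepts a linear bound of smaller slope.

\begin{thm}\label{thm:girth}
For every prime $p\ge5$ there is a $3$-chromatic graph $R_p$ of girth $p$ such that
\[
\chi(G)\ge\frac{2(k+p+1)}{p-1}
\]
whenever $\Hom(R_p,G)$ is $k$-connected. For all $Y$ and $k$ as in Theorem~\ref{thm:indep}, there is a finite graph $G$ of odd girth at least $p$ such that $\Hom(K_2,G)\simeq_{\Z_2}Y$ and $\Hom(R_p,G)$ is $k$-connected.
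\end{thm}

The idea is to keep the rotation of $K_p$ and destroy its other symmetries. This cannot be done inside a $p$-chromatic graph, which would retract onto $K_p$. So the chromatic number has to rise, and the test graph inequality then demands a matching gain in the topological obstruction. We obtain this gain from a mod $p$ analogue of the spheres $\Sp^k_b$ of \cite{Sch,DS}.

Let $\Theta=\Z_p*\Sp^1$ be the union of $p$ discs along their common boundary. The group $\Z_p$ acts on $\Theta$ from the left by translating the first factor and rotating the second through multiples of $2\pi/p$. It acts from the right by translating the first factor only. Let $E_j$ be the join of $j+1$ copies of $\Z_p$, a free $\Z_p$-complex that is $j$-dimensional and $(j-1)$-connected.

\begin{prop}\label{prop:height}
For $j\ge0$, the left $\Z_p$-space $\Theta\times_{\Z_p}E_j$ has no equivariant map to a free $\Z_p$-complex of dimension less than $j+2$.
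\end{prop}

The unwanted symmetries are removed by the next statement. It is an equivariant form of the theorem of Ne\v set\v ril and R\"odl \cite{NR} on rigid supergraphs with the same chromatic number.

\begin{prop}\label{prop:rigid}
Let $p$ be an odd prime, and let $\Z_p$ act faithfully on a connected graph $H$ in which every vertex lies on a shortest odd cycle. Suppose that $H$ is $c$-colorable and contains no $K_c$. For every $g$ there is a connected $c$-colorable $\Z_p$-graph $T$, containing $H$ as an invariant induced subgraph, with the following properties.
\begin{enumerate}
\item Every homomorphism $T\to T$ is given by an element of $\Z_p$.
\item Every cycle of length at most $g$ in $T$ lies in $H$, and $\Z_p$ acts freely on $V(T)\setminus V(H)$.
\item If $H$ contains a triangle, then for each $q\ge c$ there is an equivariant poset map $\Hom(H,K_q)\to\Hom(T,K_q)$.
\end{enumerate}
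\end{prop}

Section~\ref{sec:defs} fixes notation and lists the results we quote. Section~\ref{sec:test} constructs $T_p$ and proves Theorem~\ref{thm:main}, and Section~\ref{sec:apps} derives the other three theorems. The two propositions and one further lemma are proved in Section~\ref{sec:proofs}. Section~\ref{sec:comments} contains some questions.

\section{Definitions and conventions}\label{sec:defs}

Graphs and posets are finite, and $p$ is an odd prime. Graphs may have loops, but colorable graphs of course have none. A \emph{multihomomorphism} from $S$ to $G$ assigns a nonempty set $\alpha(v)\subset V(G)$ to each $v\in V(S)$, such that $\alpha(v)\times\alpha(w)$ consists of edges whenever $v\sim w$. These form the poset $\Hom(S,G)$ under inclusion. Its realization $|\Hom(S,G)|$ is a subdivision of a polyhedral complex, in which $\alpha$ is a product of simplices of total dimension $\sum_v(|\alpha(v)|-1)$. Composition of multihomomorphisms is order preserving. A right action on $S$ induces a left action on $\Hom(S,G)$.

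We take $V(K_p)=\Z_p$ when $K_p$ appears in the first argument, and write
\[
M_q:=\Hom(K_p,K_q),\qquad (g\alpha)(i)=\alpha(i+g).
\]
For $q\ge p$ this is a free $\Z_p$-complex of dimension $q-p$.

For left $\Gamma$-posets $X$ and $X'$, the poset of equivariant order preserving maps is denoted by $\Poset_\Gamma(X,X')$. The nonempty chains of $X$ form a poset $\Chain X$, and we put $X_m=\Chain^mX$. Repeatedly taking the largest element gives a natural homotopy equivalence $\max\colon X_m\to X$. The reflexive graph $X^1$ has the minimal elements (\emph{atoms}) of $X$ as vertices, two being adjacent if they have a common upper bound. We write $X_m^1$ for $(X_m)^1$.

If $\Gamma$ acts on a graph $H$ from the right, the \emph{twisted product} $H\times_\Gamma X^1$ is the quotient of the categorical product by $(v\gamma,a)\sim(v,\gamma a)$. It comes with an equivariant poset map
\[
\eta\colon X\to\Hom(H,H\times_\Gamma X^1),\qquad
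\eta(x)(v)=\{[v,a]:a\le x\text{ an atom}\}.
\]
Conversely, an equivariant poset map $\varphi\colon X\to\Hom(H,G)$ defines a multihomomorphism $[v,a]\mapsto\varphi(a)(v)$. This gives a natural poset map
\begin{equation}\label{eq:adj}
\Poset_\Gamma\bigl(X,\Hom(H,G)\bigr)\to\Hom(H\times_\Gamma X^1,G),
\end{equation}
as in \cite[Theorem 1.6]{DS}. Choosing one element of each set gives a homomorphism $\hat\varphi$ with $\hat\varphi_*\circ\eta\le\varphi$.

We use the following facts about twisted products.

\begin{thm}[\cite{DS,Doc}]\label{thm:quoted}
Let $X$ be a free $\Gamma$-poset, $H$ a graph with a right $\Gamma$-action, and $S$ a connected loopless graph with an edge.
\begin{enumerate}
\item No walk of length less than $2^m$ in $X_m^1$ joins two distinct vertices of one orbit.
\item If $2^m>\max\{|V(S)|,4\}$, then $\Gamma$ acts freely on $\Hom(S,H\times X_m^1)$ with quotient $\Hom(S,H\times_\Gamma X_m^1)$, and the same holds for the realizations.
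\item For all sufficiently large $m$ we have $|\Hom(S,X_m^1)|\simeq|X|$ and
\[
|\Hom(S,H\times_\Gamma X_m^1)|\simeq|\Hom(S,H)|\times_\Gamma|\Hom(S,X_m^1)|.
\]
\item If $\Gamma=\Z_2$ and $m\ge4$, then $\eta\colon X_m\to\Hom(K_2,K_2\times_{\Z_2}X_m^1)$ induces a $\Z_2$-homotopy equivalence.
\end{enumerate}
\end{thm}

In \cite{DS}, part (i) is Lemma 6.13, part (ii) is Proposition 5.8 with Lemma 5.7, and the displayed equivalence is Theorem 1.7. Part (iv) is Theorem 6.12 with Remark 6.14 there, and goes back to Csorba \cite{Cso}. The first equivalence in (iii) is Dochtermann's universality theorem \cite{Doc}. By (ii), projection to $H$ induces an $\Aut(S)$-map
\begin{equation}\label{eq:proj}
|\Hom(S,H\times_\Gamma X_m^1)|\to|\Hom(S,H)|/\Gamma ,
\end{equation}
which is invariant under the equivariant automorphisms of $X$.

We also need three standard results. \emph{Dold's theorem} \cite{Dol} says that $E_j$ has no equivariant map to a free $\Z_p$-complex of dimension less than $j$. The theorem of \emph{\v Cuki\'c and Kozlov} \cite{CK} says that $\Hom(S,K_q)$ is $(q-d-2)$-connected if $S$ is loopless with maximum degree $d$. The \emph{sparse incomparability lemma} (\cite{NR}, see also \cite[Chapter 3]{HN}) says that if $H$ is loopless and $K_c$-free, then there are $c$-colorable graphs of arbitrarily large girth with no homomorphism to $H$.

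Finally, one observation will be used several times. If a free involution $\tau$ commutes with a $\Z_p$-action, then it induces a free involution on the orbit space. Indeed, $\tau x=\gamma x$ implies $\tau x=\tau^px=\gamma^px=x$.

\section{Constructing test graphs from odd primes}\label{sec:test}

We first build a graph $H_p$ with the right equivariant topology, and then apply Proposition~\ref{prop:rigid} to it. To obtain exact chromatic numbers for all $n$ from one test graph, we need homotopies whose length is independent of the number of colors.

\subsection{A join that costs one color}

Put $\ell=4p$, and order $I=\{0,\dots,\ell\}$ as a zigzag $0<1>2<\dots>\ell$.

\begin{lem}\label{lem:contract}
For $q\ge p$ there are poset maps $\rho_0\le\rho_1\ge\rho_2\le\dots\ge\rho_\ell$ from $M_q$ to $M_{q+1}$ such that $\rho_0$ is the inclusion and $\rho_\ell$ is constant.
\end{lem}

\begin{proof}
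Number the vertices of $K_p$ as $1,\dots,p$. Put $c_1=q+1$ and $c_{i+1}=i$ for $1\le i\le p$. We modify $\alpha\in M_q$ in $p$ rounds. At the start of round $i$ we have a multihomomorphism $\beta$ that does not use the color $c_i$ and satisfies $\beta(j)=\{c_j\}$ for $j<i$. The round has four steps.
\begin{enumerate}
\item Add $c_i$ to the set at $i$.
\item Replace the set at $i$ by $\{c_i\}$.
\item If $c_{i+1}\in\beta(j)$ for some $j>i$, add the old set $\beta(i)$ to the set at $j$.
\item Delete $c_{i+1}$ from that set.
\end{enumerate}
The sets stay nonempty and disjoint, and the result satisfies the conditions for round $i+1$. The steps alternately enlarge and shrink the multihomomorphism. Each output is an order preserving function of $\beta$, because the condition $c_{i+1}\in\beta(j)$ persists when $\beta$ grows. After round $p$ the set at each $i$ is $\{c_i\}$.
\end{proof}

\begin{defn}
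For a left $\Z_p$-poset $X$, let $JX$ be the quotient of $\Z_p\times X\times I$ by
\[
(h,x,0)\sim(h',x,0),\qquad(h,x,\ell)\sim(h,x',\ell).
\]
Here $\Z_p$ is an antichain, and the action is $g(h,x,t)=(g+h,gx,t)$.
\end{defn}

Thus $|JX|$ consists of $p$ cones over $|X|$ with a common base. It is equivariantly homeomorphic to $|X|*\Z_p$, naturally with respect to equivariant automorphisms of $X$. In particular $|J^n\Z_p|\cong E_n$.

For $F\in\Poset_{\Z_p}(X,M_q)$, the formula
\[
(h,x,t)\mapsto h\,\rho_t\bigl(F((-h)x)\bigr)
\]
respects both identifications and defines an equivariant poset map $JX\to M_{q+1}$. We obtain a poset map
\begin{equation}\label{eq:extend}
\Poset_{\Z_p}(X,M_q)\to\Poset_{\Z_p}(JX,M_{q+1})
\end{equation}
that is natural in $X$.

\subsection{The graphs $H_p$}

Let $W=J^2\Z_p$. The translations of the innermost $\Z_p$ commute with the left action, so they induce a second action on $W$, which we write on the right. On $|W|\cong\Z_p*\Z_p*\Z_p$ the left action is diagonal, and the right action moves only the first factor. Since $\Z_p*\Z_p$ is connected, it receives an equivariant map from $\Sp^1$. Hence there is a map $\Theta\to|W|$ that respects both actions.

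\begin{defn}
Let $H_p=K_p\times_{\Z_p}W_3^1$, with the right $\Z_p$-action $[i,a]\gamma=[i,a\gamma]$.
\end{defn}

The graph $H_p$ is connected, and it is loopless by Theorem~\ref{thm:quoted}(i). Each vertex lies in a copy $\{[i,a]:i\in\Z_p\}$ of $K_p$. The map $a\mapsto[0,a]$ is a bijection from the atoms of $W_3$ to the vertices, so the action is faithful. If $a$ comes from the innermost $\Z_p$, then $a\gamma=\gamma a$, and the corresponding copy of $K_p$ is invariant.

\begin{prop}\label{prop:Hp}
Let $n\ge0$.
\begin{enumerate}
\item If there is an equivariant map $E_n\to|\Hom(H_p,K_q)|$, then $q\ge n+p+2$.
\item There is an equivariant poset map $J^n\Z_p\to\Hom(H_p,K_{n+p+2})$.
\item There is a $\Z_2$-map $|\Hom(K_2,H_p)|/\Z_p\to\Sp^{p-2}$.
\end{enumerate}
In particular $\chi(H_p)=p+2$, and $H_p$ contains no $K_{p+1}$.
\end{prop}

\begin{proof}
(i) Let $\psi$ be such a map. Using $\eta\colon W_3\to\Hom(K_p,H_p)$ and composition of multihomomorphisms, define
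\[
\Phi\colon|W_3|\times E_n\to|M_q|,\qquad\Phi(x,e)=\psi(e)\circ\eta(x).
\]
Then $\Phi(gx,e)=g\Phi(x,e)$ and $\Phi(x\gamma,e)=\Phi(x,\gamma e)$. Since $|W_3|\cong|W|$, we get an equivariant map $\Theta\times_{\Z_p}E_n\to|M_q|$. Proposition~\ref{prop:height} gives $q-p\ge n+2$.

(ii) Start with the inclusion of an orbit $\Z_p\to M_p$. Applying \eqref{eq:extend} $n$ times gives an equivariant poset map $J^n\Z_p\to M_{n+p}$. Follow it by
\begin{align*}
M_{n+p}\cong\Poset_{\Z_p}(\Z_p,M_{n+p})
&\to\Poset_{\Z_p}(W,M_{n+p+2})\\
&\to\Poset_{\Z_p}(W_3,M_{n+p+2})\to\Hom(H_p,K_{n+p+2}).
\end{align*}
The first arrow is \eqref{eq:extend} applied twice, the second is precomposition with $\max$, and the third is \eqref{eq:adj}. By naturality, all of them are equivariant for the actions $(\gamma F)(x)=F(x\gamma)$.

(iii) By \eqref{eq:proj} there is a $\Z_2$-map $|\Hom(K_2,H_p)|\to|\Hom(K_2,K_p)|/\Z_p$ that is invariant under the right action on $H_p$. The target has dimension $p-2$, and its involution is free because $p$ is odd. It therefore maps equivariantly to $\Sp^{p-2}$.

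Parts (i) and (ii) with $n=0$ give the chromatic number. Since $\Hom(K_2,K_{p+1})$ is the antipodal $(p-1)$-sphere, part (iii) excludes $K_{p+1}$.
\end{proof}

\subsection{The test graphs $T_p$}

\begin{defn}
Let $T_p$ be a graph given by Proposition~\ref{prop:rigid} for $H=H_p$, $c=p+2$ and $g=4$.
\end{defn}

Passing from $H_p$ to $T_p$ does not raise the Lov\'asz bound. This is the content of the next lemma, which is proved in Section~\ref{sec:proofs}.

\begin{lem}\label{lem:box}
Let $H\subset T$ be as in Proposition~\ref{prop:rigid}, with $g\ge4$, and let $r\ge1$. Every $\Z_2$-map $|\Hom(K_2,H)|/\Z_p\to\Sp^r$ extends to a $\Z_2$-map on $|\Hom(K_2,T)|/\Z_p$.
\end{lem}

The absence of other endomorphisms lets us prescribe $\Hom(T,G)$.

\begin{lem}\label{lem:realize}
Let $T$ be as in Proposition~\ref{prop:rigid}, let $X=J^n\Z_p$, and put $G=T\times_{\Z_p}X_m^1$ with $m$ sufficiently large. Then $|\Hom(T,G)|\simeq E_n$, there is a $\Z_2$-map $|\Hom(K_2,G)|\to|\Hom(K_2,T)|/\Z_p$, and $G$ is loopless with the same odd girth as $T$.
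\end{lem}

\begin{proof}
Every endomorphism of $T$ is a bijection, and two bijections cannot differ at exactly one vertex. So $\Hom(T,T)$ has no cells of positive dimension, and it is a single free $\Z_p$-orbit. Theorem~\ref{thm:quoted}(iii) now gives
\[
|\Hom(T,G)|\simeq\Z_p\times_{\Z_p}|\Hom(T,X_m^1)|\simeq|X|\cong E_n .
\]
The $\Z_2$-map is \eqref{eq:proj}. By Theorem~\ref{thm:quoted}(i), a closed walk of length less than $2^m$ in $G$ lifts to a closed walk in $T\times X_m^1$, which projects to $T$. As $T$ also maps to $G$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $T_p$ is $(p+2)$-colorable and contains $H_p$, so $\chi(T_p)=p+2$. Suppose that $\Hom(T_p,G)$ is $k$-connected for some $k\ge-1$, and that $G\to K_q$. Then there are equivariant maps
\[
E_{k+1}\to|\Hom(T_p,G)|\to|\Hom(H_p,K_q)|.
\]
Proposition~\ref{prop:Hp}(i) gives $q\ge k+p+3=k+\chi(T_p)+1$. Hence $T_p$ is a homotopy test graph.

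Let $G_{p,n}$ be the graph of Lemma~\ref{lem:realize} for $T=T_p$. For later use, take $m$ so large that Theorem~\ref{thm:quoted}(ii) and (iii) also apply to all $S$ with fewer than $p$ vertices. The complex $\Hom(T_p,G_{p,n})$ is $(n-1)$-connected, so
\[
\chi(G_{p,n})\ge b_{T_p}(G_{p,n})\ge n+p+2 .
\]
On the other hand, Propositions~\ref{prop:Hp}(ii) and~\ref{prop:rigid}(iii) give equivariant poset maps
\[
X_m\to X\to\Hom(H_p,K_{n+p+2})\to\Hom(T_p,K_{n+p+2}).
\]
By \eqref{eq:adj}, the composite yields an $(n+p+2)$-coloring of $G_{p,n}$. So equality holds throughout.

Finally, Lemma~\ref{lem:realize}, Proposition~\ref{prop:Hp}(iii) and Lemma~\ref{lem:box} provide $\Z_2$-maps
\[
|\Hom(K_2,G_{p,n})|\to|\Hom(K_2,T_p)|/\Z_p\to\Sp^{p-2}.
\]
Thus $\lambda(G_{p,n})\le p$, with equality because $K_p\subset G_{p,n}$.
\end{proof}

\subsection{Discussion}

The spherical graphs of \cite{DS} are twisted products of $K_2$ with a sphere carrying an antipodal action and a reflection. In $H_p$ the edge is replaced by $K_p$ and the sphere by a complex with two $\Z_p$-actions. The essential difference lies in the box complex of $T\times_\Gamma X_m^1$, which always maps to $|\Hom(K_2,T)|/\Gamma$. If $\Gamma$ flips an edge, the involution on this quotient has a fixed point and the map carries no information. If $\Gamma$ has odd order, the involution is free, and the Lov\'asz bound is bounded independently of $X$.

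\begin{rem}
By Theorem~\ref{thm:quoted}(ii), the poset $\Hom(K_2,G_{p,n})$ itself maps equivariantly to the fixed free $\Z_2$-poset $\Hom(K_2,T_p)/\Z_p$. So the cross-index of Simonyi, Tardif and Zsb\'an \cite{STZ}, a combinatorial strengthening of the index, also stays bounded as $n\to\infty$.
\end{rem}

\section{Further applications}\label{sec:apps}

\subsection{Prescribing the box complex}

We change the box complex by attaching a long double mapping cylinder. Matsushita \cite{Mat2} used such cylinders to raise the chromatic number while preserving $\Hom$ complexes. Here we preserve one $\Hom$ complex and replace another.

\begin{prop}\label{prop:cyl}
Let $T$ be a connected nonbipartite loopless graph, $G$ a loopless graph with an edge, and $Y$ a finite free $\Z_2$-complex that receives a $\Z_2$-map from $|\Hom(K_2,G)|$. Then there is a loopless graph $G'\supset G$ with
\[
\Hom(K_2,G')\simeq_{\Z_2}Y\qquad\text{and}\qquad\Hom(T,G')\simeq\Hom(T,G).
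\]
If $G$ has odd girth at least $g$, then $G'$ can be chosen to have odd girth at least $g$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:quoted}(iv) to the face poset of $Y$. This gives a graph $G_Y$ with $\Hom(K_2,G_Y)\simeq_{\Z_2}Y$. An odd closed walk in $G_Y$ gives a walk of the same length between antipodal atoms. By Theorem~\ref{thm:quoted}(i) we may therefore assume that the odd girth of $G_Y$ exceeds both $g$ and $|V(T)|$. In particular $T$ does not map to $G_Y$.

Let $P=\Hom(K_2,G)$. For large $m$, equivariant simplicial approximation gives a $\Z_2$-poset map $P_m\to\Hom(K_2,G_Y)$. We also have $\max\colon P_m\to\Hom(K_2,G)$. With $F=K_2\times_{\Z_2}P_m^1$, these yield homomorphisms
\[
G\xleftarrow{\ f\ }F\xrightarrow{\ f'\ }G_Y .
\]
Since $f_*\circ\eta\le\max$, and both $\eta$ and $\max$ are homotopy equivalences, so is the map $f_*\colon\Hom(K_2,F)\to\Hom(K_2,G)$.

Let $N>\max\{g,|V(T)|\}$, and let $I_N$ be the reflexive path on $0,\dots,N$. Form $G'$ from $G\sqcup(F\times I_N)\sqcup G_Y$ by identifying $(x,0)$ with $f(x)$ and $(x,N)$ with $f'(x)$. Each vertex of $G'$ has a level in $\{0,\dots,N\}$, with $G$ at level $0$ and $G_Y$ at level $N$. Let $U$ and $U'$ be the subgraphs induced on the levels below $N$ and above $0$, respectively.

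Pushing the top level of $U$ down by one is a retraction $r$ such that $x\sim y$ implies $r(x)\sim y$. For every graph $S$, the relations $\alpha\le\alpha\cup r\alpha\ge r\alpha$ show that $r$ induces a homotopy equivalence on $\Hom(S,\cdot)$. Repeating this step, we find that the retractions
\[
U\to G,\qquad U'\to G_Y,\qquad U\cap U'\to F
\]
all induce homotopy equivalences on $\Hom(S,\cdot)$.

If $S$ is connected and $2\le|V(S)|<N$, no multihomomorphism from $S$ meets both level $0$ and level $N$. Hence $|\Hom(S,G')|$ is the union of the subcomplexes $|\Hom(S,U)|$ and $|\Hom(S,U')|$, which meet in $|\Hom(S,U\cap U')|$.

For $S=T$ the second subcomplex is empty, so $\Hom(T,G')\simeq\Hom(T,G)$. For an odd cycle of length less than $g$, both are empty. For $S=K_2$, the inclusion of the intersection into $|\Hom(K_2,U)|$ corresponds to $f_*$ and is a homotopy equivalence. It follows that
\[
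|\Hom(K_2,G_Y)|\subset|\Hom(K_2,U')|\subset|\Hom(K_2,G')|
\]
are homotopy equivalences. They are equivariant maps of free $\Z_2$-complexes, and hence $\Z_2$-homotopy equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $G=G_{3,k+1}$. Then $\Hom(T_3,G)$ is $k$-connected. There are $\Z_2$-maps $|\Hom(K_2,G)|\to\Sp^1\to Y$, the second because $Y$ is connected. Apply Proposition~\ref{prop:cyl}.
\end{proof}

\subsection{Finite families of test graphs}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Write $G_{p,n}=T_p\times_{\Z_p}X_m^1$ as before.

(i) By Theorem~\ref{thm:quoted}(ii), the space $|\Hom(S,T_p\times X_m^1)|$ is a principal $\Z_p$-cover of $|\Hom(S,G_{p,n})|$. If the base were simply connected, $\Z_p$ would permute the components of the cover freely. But $T_p$ contains an invariant $K_p$, so the cover contains the nonempty invariant subspace
\[
|\Hom(S,K_p\times X_m^1)|\simeq|\Hom(S,K_p)|\times|\Hom(S,X_m^1)|.
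\]
(For this product formula see \cite[Lemma 5.11]{DS}.) The first factor is connected by the theorem of \v Cuki\'c and Kozlov, since $S$ has maximum degree at most $p-2$. The second is equivalent to $E_n$, which is connected. So some component is invariant, a contradiction.

(ii) By \eqref{eq:proj}, it suffices to find an $\Aut(S)$-map from $Z=|\Hom(S,T_p)|/\Z_p$ to $|\Hom(S,K_Q)|$. The finite $\Aut(S)$-complex $Z$ does not depend on $n$.

Suppose that a subgroup $\Lambda\le\Aut(S)$ fixes a point of $Z$. Then $\Lambda$ acts on the corresponding $\Z_p$-orbit by translations. Since $|V(S)|<p$, the order of $\Lambda$ is prime to $p$, so this action is trivial. Thus $\Lambda$ fixes a multihomomorphism from $S$ to $T_p$, and the quotient graph $S/\Lambda$ is loopless. By the theorem of \v Cuki\'c and Kozlov, the fixed point set
\[
|\Hom(S,K_Q)|^\Lambda=|\Hom(S/\Lambda,K_Q)|
\]
is $(Q-|V(S)|-1)$-connected. For $Q\ge\dim Z+p$ we can therefore build the map one orbit of cells at a time. There are finitely many $S$, so one $Q$ serves for all.
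\end{proof}

\subsection{Graphs of large odd girth}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $\Z_p$ rotate the cycle $C_p$, and let $R_p$ be given by Proposition~\ref{prop:rigid} for $H=C_p$, $c=3$ and $g=p$. It has chromatic number $3$ and girth $p$.

In a multihomomorphism from $C_p$ to $K_q$, each color occurs at no more than $(p-1)/2$ vertices. So $\Hom(C_p,K_q)$ has dimension at most $q(p-1)/2-p$, and $\Z_p$ acts freely on it. If $\Hom(R_p,G)$ is $k$-connected and $G\to K_q$, then $E_{k+1}$ maps equivariantly to this complex. Dold's theorem gives $k+1\le q(p-1)/2-p$, which is the stated bound.

The space $|\Hom(K_2,C_p)|/\Z_p$ is a one-dimensional free $\Z_2$-complex, so it maps equivariantly to $\Sp^1$. By Lemmas~\ref{lem:box} and~\ref{lem:realize}, there is a graph $G$ of odd girth $p$ with $|\Hom(R_p,G)|\simeq E_{k+1}$ and with $\Z_2$-maps $|\Hom(K_2,G)|\to\Sp^1\to Y$. Apply Proposition~\ref{prop:cyl}.
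\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:height}}

Cohomology is taken with coefficients in $\F_p$. Choose generators $u_i\in H^i(B\Z_p)$ such that $u_2$ is the Euler class of the standard complex line bundle and $u_{i+2}=u_iu_2$. We use the same names for their pullbacks to the orbit space of a free action. These classes are natural under equivariant maps. It therefore suffices to show that $u_{j+2}\ne0$ on the orbit space $M$ of $\Theta\times_{\Z_p}E_j$.

Let $D\subset\C$ be the unit disc and $\zeta=e^{2\pi i/p}$. Then $\Theta$ is $\Z_p\times D$ with the boundary circles identified. The map $[(h,z),e]\mapsto(he,z)$ identifies $\Theta\times_{\Z_p}E_j$ with
\[
(E_j\times D)\big/\bigl((e,z)\sim(\gamma e,z)\text{ for }|z|=1,\ \gamma\in\Z_p\bigr).
\]
The left action becomes $g(e,z)=(ge,\zeta^gz)$, which is free.

Let $B=E_j/\Z_p$, and let $L=(E_j\times\C)/\Z_p$ be the associated line bundle over $B$. Then $M$ is obtained by attaching the disc bundle $D(L)$ to $A=B\times\Sp^1$ along
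\[
S(L)\to A,\qquad[e,z]\mapsto([e],z^p).
\]
Thus $H^*(M,A)\cong H^*(D(L),S(L))$ is a free $H^*(B)$-module on the Thom class $U$.

The coordinate $z$ is a section of the standard line bundle over $M$. It does not vanish on $A$, and on $D(L)$ it is the tautological section. Its relative Euler class is therefore $U$, so $U$ maps to $u_2\in H^2(M)$. Hence $u_jU\in H^{j+2}(M,A)$ maps to $u_{j+2}$. Since $E_j$ is $(j-1)$-connected, $u_j$ is nonzero on the zero section $B$. By the Thom isomorphism, $u_jU\ne0$.

It remains to show that the connecting map $\delta\colon H^{j+1}(A)\to H^{j+2}(M,A)$ vanishes. As $\dim B=j$, every class in $H^{j+1}(A)$ has the form $b\,s$, where $b\in H^j(B)$ and $s$ generates $H^1(\Sp^1)$. The pair $(M,A)$ fibers over $B$, so $\delta(b\,s)=\pm b\,\delta(s)$. Each fiber of $M$ is a disc attached to a circle by a map of degree $p$. Restricting to a fiber gives $\delta(s)=\pm pU=0$. Hence $H^{j+2}(M,A)\to H^{j+2}(M)$ is injective, and $u_{j+2}\ne0$. \qed

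\subsection{Proofs of Proposition~\ref{prop:rigid} and Lemma~\ref{lem:box}}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $V(H)=\{v_1,\dots,v_h\}$, and let $r$ be the odd girth of $H$. Note that $c\ge3$. We may increase $g$ so that $g\ge\max\{r,h^2\}$.

By the sparse incomparability lemma there is a $c$-colorable graph $A$ of girth greater than $g$ that does not map to $H$. Choose one with the fewest vertices. Then $A$ is connected and every endomorphism of $A$ is bijective. It is not bipartite, so it has minimum degree at least $2$ and more than $g$ vertices. Write $V(A)=\{a_1,\dots,a_s\}$, and choose disjoint subsets $U_1,\dots,U_h$ of $V(A)$ with $|U_i|=i$. Fix $L>2s$.

Take the disjoint union of $H$ and copies $A_\gamma$ of $A$, one for each $\gamma\in\Z_p$. We call these $p+1$ graphs the \emph{pieces}. To \emph{link} two vertices means to join them by a new path of length $L$. The graph $T$ is obtained by adding, for each $\gamma$, the following links.
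\begin{itemize}
\item The copy in $A_\gamma$ of each vertex of $U_i$ is linked to $v_i\gamma$.
\item The copy of $a_i$ in $A_\gamma$ is linked to the copy of $a_j$ in $A_{\gamma+1}$ whenever $i\le j$.
\end{itemize}
The action extends to $T$ by shifting the index $\gamma$. The graph $T$ is connected, and any $c$-coloring of the pieces extends along the links. A cycle not contained in $H$ either lies in some $A_\gamma$ or contains a whole link. This proves (ii).

Since $p\ge3$, no pair of vertices is linked twice. Two vertices in different pieces are at distance at least $L$. Equality holds exactly when they are linked, and then the link is the only walk of length $L$ between them.

(i) Let $f\colon T\to T$ be a homomorphism. The odd girth of $T$ is $r$, so $f$ maps $r$-cycles to $r$-cycles. These all lie in $H$ and cover its vertices. Hence $f(H)\subset H$.

The image $f(A_\gamma)$ is connected, nonbipartite, and has at most $s$ vertices. It therefore lies in a subgraph consisting of one piece with some pendant paths. This subgraph retracts onto the piece. As $A$ does not map to $H$, the piece is some $A_\delta$. The composite $A_\gamma\to A_\delta$ is bijective, so $f$ is injective on $A_\gamma$. Since $A$ has minimum degree at least $2$, the image avoids the pendant paths. Thus $f$ maps $A_\gamma$ bijectively onto $A_\delta$.

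Since $f$ does not increase distances, it sends linked pairs between $A_\gamma$ and $H$ to linked pairs between $A_\delta$ and $H$. Define $\pi$ by $f(v_i\gamma)=v_{\pi(i)}\delta$. Then $f$ maps the copy of $U_i$ injectively into the copy of $U_{\pi(i)}$, so $\pi(i)\ge i$. Hence $\pi(h)=h$, and the copy of $U_h$ is filled. By descending induction $\pi(i)=i$ for all $i$. So $f$ acts on $H$ as the group element $\delta-\gamma$. The action on $H$ is faithful, so this element is independent of $\gamma$. After composing with its inverse, we may assume that $f$ fixes $H$ pointwise and permutes the vertices of each $A_\gamma$.

Now $f$ permutes the linked pairs between $A_\gamma$ and $A_{\gamma+1}$. The copy of $a_i$ in $A_\gamma$ lies in exactly $s-i+1$ such pairs, so it is fixed. Thus $f$ fixes all pieces pointwise, and hence all links.

(iii) In this case every $v_i$ lies in a triangle $v_i,v_i',v_i''$ of $H$. Let $\alpha\in\Hom(H,K_q)$. Give all $A_\gamma$ the same fixed $c$-coloring, and extend it over the links between them in a way that does not depend on $\gamma$. On a link $v_i\gamma=w_0,w_1,\dots,w_L$, assign
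\[
w_1\mapsto\bigl(\alpha(v_i'\gamma)\cup\alpha(v_i''\gamma)\bigr)\setminus\{1\},\qquad w_2\mapsto\{1\}.
\]
The first set is nonempty and disjoint from $\alpha(w_0)$. Color the remaining interior vertices properly, independently of $\alpha$ and $\gamma$. This extension of $\alpha$ is order preserving and equivariant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Regard the given map as a $\Z_2$-map on the polyhedral complex $\Hom(K_2,H)$ that is invariant under $\Z_p$. Let $\tau$ be the involution. The vertices of $\Hom(K_2,T)$ outside this subcomplex are the oriented edges of $T$ not in $H$. The group $\Z_2\times\Z_p$ permutes them freely, so we can extend the map to them by choosing one value per orbit.

For $v\in V(T)$, let $\sigma_v$ be the simplex $(\{v\},N_T(v))$, where $N_T(v)$ is the neighborhood of $v$. A cell $(A,B)$ with $|A|,|B|\ge2$ lies in $\Hom(K_2,H)$, since each edge between $A$ and $B$ is on a $4$-cycle. So it remains to extend the map over the simplices $\sigma_v$ and $\tau\sigma_v$. These have positive dimension, and any two of them share at most a vertex.

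On $\sigma_v$ the map is so far defined on the disjoint union of some vertices and, if $v\in V(H)$, the face $(\{v\},N_H(v))$. Let $\Gamma_v\le\Z_p$ be the stabilizer of $v$. The quotient of this union by $\Gamma_v$ has contractible components, since a face contracts linearly to its barycenter. As $\Sp^r$ is path connected, the map on this quotient is null-homotopic. By the homotopy extension property it extends over $\sigma_v/\Gamma_v$. Do this for one vertex $v$ in each orbit, and transport the extensions by $\Z_2\times\Z_p$.
\end{proof}

\section{Further comments}\label{sec:comments}

The graphs $T_p$ are very large, because the proof of Proposition~\ref{prop:rigid} uses graphs of large girth. A small explicit test graph answering Question~\ref{q:main} would be of interest. We have not determined whether such a graph can have chromatic number less than~$5$.

The inequality in Theorem~\ref{thm:girth} has slope $2/(p-1)$, and we do not claim that $R_p$ is a homotopy test graph. Our methods thus leave open whether a triangle-free homotopy test graph can beat the Lov\'asz bound by an unbounded amount.

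\end{document}
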